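\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[A short proof of the smooth Hobby-Rice theorem]{A short, elementary proof of the smooth Hobby-Rice theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A theorem of Lazarev and Lieb says that any $n$ integrable functions $f_j$ on
$[0,1]$ admit a smooth, compactly supported, real phase $g$ for which every
$f_je^{ig}$ has integral zero. We prove this in about a page, without the
Hobby-Rice, Borsuk-Ulam or Brouwer theorems. A rapidly growing phase makes the
integrals small, and an explicit correction, whose coefficients are the fixed
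point of a contraction of a ball in $\C^n$, makes them vanish.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to give a short proof of the smooth version, due to
Lazarev and Lieb \cite{LL}, of a theorem of Hobby and Rice \cite{HR} (see also
Pinkus \cite{P}). Hobby and Rice showed that for real
$f_1,\dots,f_n\in L^1([0,1])$ there is a function $h$ with values $\pm1$ and
at most $n$ jumps such that
\begin{equation}\label{eq:HR}
\int_0^1 f_j(x)h(x)\,dx=0,\qquad 1\le j\le n.
\end{equation}
Lazarev and Lieb obtained \eqref{eq:HR} with $h=e^{ig}$, where $g$ is real,
smooth and compactly supported in $(0,1)$. Their argument applies the
Hobby-Rice Theorem on two subintervals, smooths the jumps, repairs the error
by the inverse function theorem, and treats degenerate cases by induction on
$n$. They asked for a simpler one.

We know of two later proofs. Rutherfoord \cite{R} selects Lebesgue points
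$t_1,\dots,t_n$ at which the matrix $(f_j(t_k))$ is invertible, places a family
of mollified step functions near each of them, glues these to a phase built on
the rest of the interval, and applies Brouwer's theorem. Frick and Superdock
\cite{FS} construct an odd map from a sphere into the smooth circle-valued
functions, one dimension at a time, and apply the Borsuk-Ulam theorem. Both
papers state the result without the requirement of compact support. Both also
bound $\|e^{ig}\|_{W^{1,1}}$ in terms of $n$, and \cite{FS} treats nonlinear
odd functionals as well. We do not recover these additions.

The proof below needs no topological theorem and no gluing. It starts from a
phase $\theta$ that equals $Nx$ away from the endpoints, with $N$ large, and
looks for a solution of the form
\begin{equation}\label{eq:ansatz}
g=\theta+2\im\big(e^{-i\theta}u\big),
\end{equation}
where $u$ is a small, complex test function. To first order in $u$,
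\[
e^{ig}\approx e^{i\theta}+u-e^{2i\theta}\,\overline{u}.
\]
The first and last terms oscillate, so their integrals against the $f_j$ are
small. The middle term does not oscillate and is at our disposal. The error in
the approximation is $O(|u|^2)$ \emph{uniformly in $N$}, and this allows us to
solve for $u$ by iteration.

Here is the statement. It is the main theorem of \cite{LL}, with complex $f_j$
admitted from the start.

\begin{theorem}[Lazarev and Lieb]\label{thm:main}
For any $f_1,\dots,f_n\in L^1([0,1];\C)$ there is a function
$g\in C_c^\infty((0,1);\R)$ with
\begin{equation}\label{eq:main}
\int_0^1 f_j(x)e^{ig(x)}\,dx=0,\qquad 1\le j\le n.
\end{equation}
\end{theorem}

Our proof makes no use of the order of the interval, and so it also gives the
following, as we check at the end of Section \ref{sec:proof}.

\begin{corollary}\label{cor:open}
Let $\Omega\subset\R^d$ be open. For any $f_1,\dots,f_n\in L^1(\Omega;\C)$
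there is a function $g\in C_c^\infty(\Omega;\R)$ with
$\int_\Omega f_je^{ig}\,dx=0$ for $1\le j\le n$.
\end{corollary}

As in \cite{LL}, it follows that functions can be made orthogonal by changing
only their phases.

\begin{corollary}\label{cor:orth}
For any $f_1,\dots,f_n\in L^2(\Omega;\C)$ there are
$g_1,\dots,g_n\in C_c^\infty(\Omega;\R)$ such that
$f_1e^{ig_1},\dots,f_ne^{ig_n}$ are mutually orthogonal.
\end{corollary}

\begin{proof}
Take $g_1=0$. For $k=2,\dots,n$ in turn, let $g_k$ be the phase that Corollary
\ref{cor:open} provides for the integrable functions
$f_k\overline{f_j}e^{-ig_j}$, $j<k$.
\end{proof}

\subsection{Acknowledgements}
The plan of correcting an approximate solution with finitely many parameters
comes from \cite{LL}. The closest earlier proof is Rutherfoord's \cite{R}. He
also turns \eqref{eq:main} into a fixed-point problem in $\C^n$, and he remarks
in a footnote that the Riemann-Lebesgue lemma could replace his use of the
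Hobby-Rice Theorem. What we add is the use of the single formula
\eqref{eq:ansatz} in place of his local construction, which makes the
fixed-point map a contraction. Modulating a fast oscillation in order to
prescribe its average is an old device, familiar from the work of Nash \cite{N}
and Kuiper \cite{K} on isometric embeddings. The contraction estimate follows
the textbook proof of the inverse function theorem.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We use three standard facts. The first is the Riemann-Lebesgue lemma: the
Fourier transform of an integrable function tends to zero at infinity. The
second is Banach's theorem: a map of a nonempty complete metric space into
itself with Lipschitz constant less than $1$ has a fixed point. The third is
that an integrable function whose integral against every test function is zero
vanishes almost everywhere.

Give $\C^n$ the norm $\|z\|=\sum_j|z_j|$, and for bounded measurable $h$ write
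\[
T(h)=\Big(\int_0^1f_1h\,dx,\ \dots,\ \int_0^1f_nh\,dx\Big)\in\C^n.
\]
Then $\|T(h)\|\le L\sup|h|$, where $L=\sum_j\int_0^1|f_j|\,dx$, and our goal is
$T(e^{ig})=0$. We first treat a normalized case, to which the general one
reduces by linear algebra.

\begin{theorem}\label{thm:special}
Theorem \ref{thm:main} holds if there are
$\phi_1,\dots,\phi_n\in C_c^\infty((0,1);\C)$ with $|\phi_k|\le1$ and
$\int_0^1f_j\phi_k\,dx=\delta_{jk}$ for all $j,k$.
\end{theorem}

\begin{proof}
The hypothesis forces $L>0$. Put $r=1/(16L)$.

For $N\ge3$ choose $\chi_N\in C_c^\infty((0,1);\R)$ equal to $1$ on
$K_N=[1/N,1-1/N]$, and let $\theta_N(x)=Nx\chi_N(x)$. If $F$ is integrable and
$m\in\{1,2\}$, then
\begin{equation}\label{eq:RL}
\bigg|\int_0^1Fe^{im\theta_N}dx\bigg|
\le\bigg|\int_0^1Fe^{imNx}dx\bigg|+2\int_{[0,1]\setminus K_N}|F|\,dx
\longrightarrow0
\end{equation}
as $N\to\infty$, by the Riemann-Lebesgue lemma and dominated convergence.
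Taking $F=f_j$ and $F=f_j\overline{\phi_k}$, we can fix $\theta=\theta_N$ so
that
\begin{equation}\label{eq:small}
\|T(e^{i\theta})\|\le\frac r2,\qquad
\|T(e^{2i\theta}\,\overline{\phi_k})\|\le\frac14\quad(1\le k\le n).
\end{equation}

For $z\in\C^n$ define
\[
u_z=\sum_{k=1}^nz_k\phi_k,\qquad s_z=2\im\big(e^{-i\theta}u_z\big).
\]
Then $T(u_z)=z$. The function $s_z$ belongs to $C_c^\infty((0,1);\R)$, is
real-linear in $z$, and satisfies $|s_z|\le2\|z\|$. Let $\rho(t)=e^{it}-1-it$.
Since $is_z=e^{-i\theta}u_z-e^{i\theta}\,\overline{u_z}$, we have the identity
\[
e^{i(\theta+s_z)}
=e^{i\theta}+u_z-e^{2i\theta}\,\overline{u_z}+e^{i\theta}\rho(s_z).
\]
Applying $T$, we see that the map $\Phi(z)=z-T(e^{i(\theta+s_z)})$ is given by
\begin{equation}\label{eq:Phi}
\Phi(z)=-T(e^{i\theta})
+\sum_{k=1}^n\overline{z_k}\;T(e^{2i\theta}\,\overline{\phi_k})
-T\big(e^{i\theta}\rho(s_z)\big).
\end{equation}

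Now let $\|z\|,\|w\|\le r$. Then $s_z$ and $s_w$ take values in $[-2r,2r]$, and
on that interval $|\rho'(t)|=|e^{it}-1|\le2r$. Hence
$|\rho(s_z)-\rho(s_w)|\le2r|s_{z-w}|\le4r\|z-w\|$. By \eqref{eq:Phi} and
\eqref{eq:small},
\[
\|\Phi(z)-\Phi(w)\|\le\Big(\frac14+4rL\Big)\|z-w\|=\frac12\|z-w\|.
\]
Also $\|\Phi(0)\|=\|T(e^{i\theta})\|\le r/2$, so $\|\Phi(z)\|\le r$. Thus $\Phi$
is a contraction of the closed ball $\|z\|\le r$ into itself, and it has a
fixed point $z$. For this $z$, the function $g=\theta+s_z$ lies in
$C_c^\infty((0,1);\R)$ and satisfies $T(e^{ig})=z-\Phi(z)=0$.
\end{proof}

It remains to arrange the hypothesis of Theorem \ref{thm:special}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
If every $f_j$ vanishes almost everywhere, take $g=0$. Otherwise, since
\eqref{eq:main} is linear in $f_j$, we may pass to a basis of the complex span
and assume that the $f_j$ are linearly independent in $L^1$. Then $T$ maps
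$C_c^\infty((0,1);\C)$ onto $\C^n$. Indeed, if its image lay in a hyperplane
$\sum_ja_jz_j=0$ with $a\ne0$, then $\sum_ja_jf_j$ would have zero integral
against every test function, and so would vanish almost everywhere. We can
therefore choose test functions with $\int_0^1f_j\phi_k\,dx=\delta_{jk}$.
Replacing $f_j$ by $Mf_j$ and $\phi_k$ by $\phi_k/M$, with
$M=\max_k\sup|\phi_k|$, we obtain $|\phi_k|\le1$ as well. Theorem
\ref{thm:special} now applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:open}]
Let $K_N$ be an increasing sequence of compact sets with union $\Omega$. Choose
$\chi_N\in C_c^\infty(\Omega;\R)$ equal to $1$ on $K_N$, and put
$\theta_N(x)=Nx_1\chi_N(x)$. Then \eqref{eq:RL} holds with integrals over
$\Omega$ and with $e^{imNx_1}$ in place of $e^{imNx}$. No other step above
depends on the domain.
\end{proof}

\end{document}
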